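\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=1in, bottom=1in, left=1.1in, right=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\jg}{\mathcal{J}_G}
\newcommand{\jp}{\mathcal{J}_{P_n}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\height}{\operatorname{ht}}

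\begin{document}

\title{Gorenstein Binomial Edge Ideals and Cut Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gonz\'alez-Mart\'inez's theorem that paths are the only connected graphs with a Gorenstein binomial edge ideal. The argument is the same over every field, and it comes down to computing one greatest common divisor.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The purpose of this note is to obtain the classification of Gorenstein binomial edge ideals from textbook commutative algebra. Binomial edge ideals go back to independent work of Herzog, Hibi, Hreinsd\'ottir, Kahle, and Rauh \cite{HHHKR10} and of Ohtani \cite{O11}.

Fix a field $K$, put $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$, and write $f_{ij}=x_iy_j-x_jy_i$ for all $i,j\in[n]:=\{1,\ldots,n\}$. A simple graph $G$ on $[n]$ determines the \emph{binomial edge ideal}
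\begin{equation*}
	\jg:=(f_{ij}\mid \{i,j\}\in E(G))\subseteq S.
\end{equation*}
Several homological features of $S/\jg$ have been related to the combinatorics of $G$, among them:
\begin{itemize}
	\item the Cohen--Macaulay property \cite{BMS26,EHH11},
	\item the level and pseudo-Gorenstein properties \cite{RS23},
	\item the Castelnuovo--Mumford regularity \cite{KM16,MM13}.
\end{itemize}
The Gorenstein property was settled for closed graphs by Ene, Herzog, and Hibi \cite[Corollary 3.4]{EHH11}, and for all graphs by Gonz\'alez-Mart\'inez.

\begin{theoremx}[\cite{GM21}]\label{main}
	Over any field $K$, if $G$ is connected and $S/\jg$ is Gorenstein, then $G$ is a path.
\end{theoremx}

The only earlier proof that we know is the one in \cite{GM21}, which starts in prime characteristic. There, the square-free Gr\"obner degeneration of $\jg$ \cite{HHHKR10} and a deformation theorem for Frobenius actions \cite{MQ18} are used to show that a Gorenstein ring $S/\jg$ is $F$-pure. Results on $F$-pure thresholds \cite{DSNB18} then show that its regularity is at least $n-1$, and a theorem of Kiani and Saeedi Madani \cite{KM16} says that this happens only for paths. Characteristic zero is handled by reduction modulo $p$.

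Our proof uses none of these steps, and it needs neither the radicality nor the primary decomposition of $\jg$. Instead, we compare $G$ directly with the path on $n$ vertices. Let $\pp$ be the ideal generated by all the $f_{ij}$. The module $(\jg:\pp)/\jg$ is the same, up to isomorphism, for all connected graphs on $[n]$ for which $S/\jg$ is Gorenstein. On the other hand, this module determines the number of cut vertices of $G$. The reason is that, after the substitution $x_i\mapsto sz_i$, $y_i\mapsto tz_i$, the greatest common divisor of $\jg:\pp$ is the product of the variables $z_v$ over the cut vertices $v$. So $G$ has as many cut vertices as the path, and this forces $G$ to be a path.

The first of these two ingredients is a basic fact of linkage theory, due to Peskine and Szpiro \cite{PS74}. The second is closest to the work of Jaramillo-Velez and Seccia \cite[Section 3]{JS23}, who found generators of $\jg:\pp$ in terms of connected dominating sets, building on results of Mohammadi and Sharifan \cite{MS14}; see also Ambhore, Saha, and Sengupta \cite{ASS23}. The greatest common divisor can be read off from those generators, but it is quicker to compute it directly. We prove both ingredients below. What we believe to be new is their use to count cut vertices, and the resulting proof of Theorem \ref{main}.

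\section{Background}

Graphs are finite and simple, and a path has no repeated vertices. A graph with one vertex is a path, so we assume from now on that $n\geq2$. We denote by $P_n$ the path $1,2,\ldots,n$.

\begin{definition}
	A vertex $v$ of a connected graph $G$ is a \emph{cut vertex} if $G-v$ is disconnected. The set of cut vertices of $G$ is denoted by $C(G)$.
\end{definition}

For example, $C(P_n)=\{2,\ldots,n-1\}$. It is a familiar exercise that paths are the graphs with the most cut vertices.

\begin{lemma}\label{graph}
	A connected graph $G$ on $[n]$ satisfies $|C(G)|\leq n-2$. If equality holds, then $G$ is a path.
\end{lemma}
\begin{proof}
	Choose a spanning tree of $G$. It has at least two leaves, and none of its leaves is a cut vertex of $G$. This gives the inequality. If equality holds, the tree has exactly two leaves, so it is a path $v_1,\ldots,v_n$, and $C(G)=\{v_2,\ldots,v_{n-1}\}$. The graph $G$ has no further edge $\{v_i,v_j\}$ with $j\geq i+2$, since such an edge would make $G-v_{i+1}$ connected.
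\end{proof}

We also need one classical fact about each of two particular binomial edge ideals.

\begin{remark}\label{classical}
	(1) The ideal $\pp:=(f_{ij}\mid i,j\in[n])$ of $2$-minors of a generic $2\times n$ matrix is prime of height $n-1$ \cite[Theorem 7.3.1]{BH98}.

	(2) The ring $S/\jp$ is a complete intersection, and so it is Gorenstein. Indeed, for the lexicographic order, the $n-1$ generators $f_{i,i+1}$ have the pairwise coprime initial terms $x_iy_{i+1}$.
\end{remark}

\section{Colon ideals of Gorenstein ideals}

We use the following standard properties of a homogeneous ideal $J\subseteq S$ of height $c$ for which $S/J$ is Gorenstein. Since $S/J$ is Cohen--Macaulay, all the minimal primes of $J$ have height $c$. Moreover, $S/J$ is its own canonical module \cite[Propositions 3.6.11 and 3.6.12]{BH98}, that is,
\begin{equation}\label{canonical}
	\Ext^c_S(S/J,S)\cong S/J.
\end{equation}
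Here and below, isomorphisms of $S$-modules are not required to preserve degrees.

The next lemma is the linkage formula of \cite{PS74}. Its point is that the right-hand side depends on $J$ only through $c$.

\begin{lemma}\label{link}
	Let $J\subseteq S$ be a homogeneous ideal of height $c$ such that $S/J$ is Gorenstein. Then, for every ideal $\aaa\supseteq J$,
	\begin{equation*}
		(J:\aaa)/J\cong\Ext^c_S(S/\aaa,S).
	\end{equation*}
\end{lemma}
\begin{proof}
	Let $Q$ be the quotient of $S$ by a regular sequence of length $c$ contained in $J$. For every $S$-module $M$ annihilated by $J$ we have $\Ext^c_S(M,S)\cong\Hom_S(M,Q)$ \cite[Lemma 1.2.4]{BH98}. In particular, \eqref{canonical} says that $S/J\cong\Hom_S(S/J,Q)$. Since $S/\aaa\otimes_SS/J=S/\aaa$, adjunction gives
	\begin{align*}
		(J:\aaa)/J\cong\Hom_S(S/\aaa,S/J)&\cong\Hom_S(S/\aaa,\Hom_S(S/J,Q))\\
		&\cong\Hom_S(S/\aaa,Q)\cong\Ext^c_S(S/\aaa,S).\qedhere
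	\end{align*}
\end{proof}

\section{Colon ideals of binomial edge ideals}

We now recover the cut vertices of an arbitrary connected graph $G$ from the ideal $\jg:\pp$.

\begin{notation}
	Let $T=K[s,t,z_1,\ldots,z_n]$ be a polynomial ring, and let $\varphi:S\to T$ be the $K$-algebra map given by
	\begin{equation*}
		\varphi(x_i)=sz_i,\qquad\varphi(y_i)=tz_i.
	\end{equation*}
	Note that $\varphi(\pp)=0$. Greatest common divisors are taken in $T$, and they are defined up to a nonzero scalar.
\end{notation}

The monomials attached to paths in the next proof already appear in \cite[Theorem 3.7]{MS14}; compare also \cite[Proposition 3.1]{ASS23}.

\begin{lemma}\label{noncut}
	Let $G$ be a connected graph on $[n]$, and let $v\in[n]\setminus C(G)$. Then $\prod_{k\neq v}x_k$ and $\prod_{k\neq v}y_k$ belong to $\jg:\pp$.
\end{lemma}
\begin{proof}
	For every path $i=i_0,i_1,\ldots,i_r=j$ in $G$ with $r\geq1$, we have
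	\begin{equation*}
		x_{i_1}\cdots x_{i_{r-1}}f_{ij}\in\jg.
	\end{equation*}
	This is clear for $r=1$. It follows for all $r$ by induction, using the identity $x_kf_{ij}=x_jf_{ik}+x_if_{kj}$ with $k=i_{r-1}$.

	Since $G$ and $G-v$ are connected, any two distinct vertices $i,j$ are joined by a path that does not have $v$ as an interior vertex. Hence $\prod_{k\neq v}x_k$ multiplies every $f_{ij}$ into $\jg$. Exchanging each $x_k$ with $y_k$ preserves $\jg$ and $\pp$, so the same holds for $\prod_{k\neq v}y_k$.
\end{proof}

The substitution in the next proof is modelled on the prime ideals in \cite[Section 3]{HHHKR10}.

\begin{lemma}\label{cut}
	Let $G$ be a connected graph on $[n]$, and let $v\in C(G)$. Then $z_v$ divides $\varphi(h)$ for every $h\in\jg:\pp$.
\end{lemma}
\begin{proof}
	Split $[n]\setminus\{v\}$ into two nonempty sets $A$ and $B$ with no edge of $G$ between them. Take new variables $s',t'$, and define a $K$-algebra map $\psi:S\to T[s',t']$ by
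	\begin{equation*}
		(\psi(x_i),\psi(y_i))=
		\begin{cases}
			(sz_i,\,tz_i)&\text{if } i\in A,\\
			(s'z_i,\,t'z_i)&\text{if } i\in B,\\
			(0,\,0)&\text{if } i=v.
		\end{cases}
	\end{equation*}
	Every edge lies in $A$, lies in $B$, or contains $v$, so $\psi(\jg)=0$. Pick $a\in A$ and $b\in B$. Then $hf_{ab}\in\jg$, while $\psi(f_{ab})=(st'-s't)z_az_b\neq0$. Therefore $\psi(h)=0$. Setting $s'=s$ and $t'=t$ in this equality gives $\varphi(h)|_{z_v=0}=0$.
\end{proof}

\begin{proposition}\label{gcd}
	For every connected graph $G$ on $[n]$,
	\begin{equation*}
		\gcd\{\varphi(h)\mid h\in\jg:\pp\}=\prod_{v\in C(G)}z_v.
	\end{equation*}
\end{proposition}
\begin{proof}
	Call the left-hand side $d$. If $v\notin C(G)$, then by Lemma \ref{noncut} the polynomial $d$ divides both $s^{n-1}\prod_{k\neq v}z_k$ and $t^{n-1}\prod_{k\neq v}z_k$, and so it divides $\prod_{k\neq v}z_k$. This holds for every $v\notin C(G)$, and there is such a vertex by Lemma \ref{graph}. Hence $d$ divides $\prod_{v\in C(G)}z_v$. Lemma \ref{cut} gives the opposite divisibility.
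\end{proof}

\section{Gorenstein binomial edge ideals}

It remains to apply Lemma \ref{link} and Proposition \ref{gcd} to both $G$ and $P_n$.

\begin{proof}[Proof of Theorem \ref{main}]
	Let $u=x_1\cdots x_n$. By Lemmas \ref{graph} and \ref{noncut}, $u$ belongs to both $\jg:\pp$ and $\jp:\pp$. Also $u\notin\pp$, because $\varphi(u)\neq0$. The inclusions $u\pp\subseteq\jg\subseteq\pp$ then show that $\pp$ is a minimal prime of $\jg$. Since $S/\jg$ is Cohen--Macaulay, $\height\jg=\height\pp=n-1$.

	By Remark \ref{classical}, the ideal $\jp$ also has height $n-1$ and a Gorenstein quotient. Thus Lemma \ref{link}, with $\aaa=\pp$, gives an isomorphism of $S$-modules
	\begin{equation*}
		\theta:(\jg:\pp)/\jg\longrightarrow(\jp:\pp)/\jp.
	\end{equation*}
	We denote residue classes by a bar, and we choose $w\in\jp:\pp$ with $\theta(\overline{u})=\overline{w}$. If $h\in\jg:\pp$ and $g\in\jp:\pp$ satisfy $\theta(\overline{h})=\overline{g}$, then
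	\begin{equation*}
		u\,\overline{g}=\theta(\overline{uh})=h\,\overline{w}.
	\end{equation*}
	Since $\varphi(\jp)=0$, it follows that $\varphi(u)\varphi(g)=\varphi(w)\varphi(h)$. Every $h$ and every $g$ occurs in such a pair, because $\theta$ is bijective. We obtain an equality of subsets of $T$:
	\begin{equation*}
		\varphi(u)\cdot\varphi(\jp:\pp)=\varphi(w)\cdot\varphi(\jg:\pp).
	\end{equation*}
	The left-hand side contains $\varphi(u)^2\neq0$, so $\varphi(w)\neq0$. We take the greatest common divisor of each side. By Proposition \ref{gcd}, there is a nonzero $\lambda\in K$ such that
	\begin{equation}\label{compare}
		\varphi(u)\prod_{v\in C(P_n)}z_v=\lambda\,\varphi(w)\prod_{v\in C(G)}z_v.
	\end{equation}

	Finally, grade $T$ by $\deg z_i=1$ and $\deg s=\deg t=-1$. Every element of $\varphi(S)$ is then homogeneous of degree zero. Comparing degrees in \eqref{compare} gives $|C(G)|=|C(P_n)|=n-2$, and Lemma \ref{graph} shows that $G$ is a path.
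\end{proof}

\end{document}
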